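# A SHORT PROOF OF THE MOMENT CRITERION FOR A POLLING SYSTEM WITH PARAMETER REGENERATION

Claude

*Autonomous unpublished manuscript*

MacPhee, Menshikov, Petritis and Popov studied a polling system whose arrival rates and service law are redrawn at each switch of the server. They gave criteria for recurrence and transience and determined which moments of the emptying time are finite. We give a short proof of these results under the original hypotheses. During one visit of the server the queue length is multiplied by a random factor, up to an error of square-root order. A single power Lyapunov function then decides both existence and nonexistence of moments, the critical exponent included.

*AMS subject classifications.* Primary 60K25, 60J10; secondary 60G42.

*Key words and phrases.* Polling system, parameter regeneration, passage-time moments, Lyapunov functions, random environment.

**1. Introduction.** The polling system of MacPhee, Menshikov, Petritis and Popov [8] can be observed after every service, when it is a random walk on a family of quarter planes, or after every visit of the server, when it is an almost multiplicative process on the integers. The theorems of [8] are stated on the first time scale. We prove them on the second, where a few moment inequalities suffice. We begin with the model.

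There are $d\ge2$ stations and one server. At any time two stations are open: the one that the server is serving or moving to, and the one it will visit next. The successive stations $I_0,I_1,\dots$ form an irreducible, possibly periodic, Markov chain with transition matrix $P$, where $P_{ii}=0$, and stationary law $\pi$.

*Epoch* $r$ consists of a switch to $I_r$, followed by service there until that queue is empty. (It is convenient to count the switch as part of the epoch.) A switch from $k$ to $i$ takes an independent time whose law $H_{ki}$ has finite mean. Station $I_{r+1}$ opens, empty, when the switch to $I_r$ begins.

*Parameter regeneration.* At the start of epoch $r$, given $(I_r,I_{r+1})=(i,j)$, a triple $(G,\lambda_1,\lambda_2)$ is drawn from a law $\nu_{ij}$, independently of the past. Throughout the epoch, stations $i$ and $j$ receive independent Poisson streams of rates $\lambda_1$ and $\lambda_2$. Service times are independent with law $G$ and mean $1/\mu$. The possible laws $G$ have uniformly bounded second moments. We write $\omega$ for the whole sequence of stations and triples.

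*Embedded Markov chain.* One step of the embedded chain is a completed service or a completed switch. Let $\xi_n$ be the pair of queue lengths after $n$ steps, with the server's queue first, and let
$$\tau=\min\{n>0:\xi_n=(0,0)\}.$$
The initial state is arbitrary with $\xi_0\neq(0,0)$; an empty system first waits for a job. We give the label $0$ to the first epoch in which a job is served. This epoch may be incomplete.

*Regularity conditions.* Put $Y=\lambda_2/(\mu-\lambda_1)$. The following hypothesis of [8] is assumed throughout.

CONDITION E. There are constants $0<m_0<M_0$ such that the parameters of every epoch satisfy
$$\lambda_1+m_0<\mu<M_0,\qquad 1/M_0<Y\le M_0 .$$

In particular, the arrival rates and mean service times are uniformly bounded, $\lambda_2>0$, and $1-\lambda_1/\mu>m_0/M_0$.

**2. The main results.** Let $Y_{ij}$ have the law of $Y$ under $\nu_{ij}$. For $s>0$ define
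$$L_i=\sum_jP_{ij}\mathbf E\log Y_{ij},\qquad \ell=\sum_i\pi_iL_i,\qquad M_{ij}(s)=P_{ij}\mathbf EY_{ij}^s,$$
and let $\eta(s)$ be the Perron–Frobenius eigenvalue of the irreducible matrix $M(s)$. Call $s$ *admissible* if the $s$th moments of the service and switching times are uniformly bounded. Every $s\le1$ is admissible.

The next two statements are Theorems 2.1 and 2.2 of [8]. The second is the main one.

THEOREM 2.1. (i) *If $\ell<0$, then $\tau<\infty$ a.s.*

(ii) *If $\ell=0$ and all switching times vanish, then $\tau<\infty$ a.s.*

(iii) *If $\ell>0$, then $\mathbf P(\tau=\infty)>0$.*

THEOREM 2.2. *Let $\ell<0$ and $s>0$.*

(i) *If $\eta(s)<1$ and $s$ is admissible, then $\mathbf E\tau^s<\infty$.*

(ii) *If $\eta(s)\ge1$, then $\mathbf E\tau^s=\infty$.*

EXAMPLE. In the two-station example of [8], $Y=1$ at one station. At the other, $Y=4$ with probability $\alpha$ and $Y=1/4$ otherwise. Thus $\eta(s)^2=\alpha4^s+(1-\alpha)4^{-s}$, and $\tau$ is a.s. finite with infinite mean for $1/5\le\alpha<1/2$. The endpoint $\alpha=1/5$ requires the case of equality in Theorem 2.2(ii).

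The proof in [8] finds the moments of the total time of a multiplicative process and transfers them to a fluid model. It tilts the fluid velocities in two directions to obtain two Lyapunov functions depending on $\omega$, resamples the chain to absorb the switching times, and applies an extension of the passage-time theorem of [1]. The argument written there for Theorem 2.2(ii) assumes $\eta(s)>1$, because the inequality has to survive the tilt. The sequel [9], in which all stations are open, also uses a fluid model and does not treat the critical exponent.

The other approach is through branching processes, whose connection with polling is described by Resing [12]. For independent, identically distributed cycles, Vatutin [13, 14] obtains exact tail asymptotics for the busy period, and hence a moment criterion. This is finer information. It rests on a power-tail hypothesis for a random series, which Kesten's theorem [6] supplies under a nonlattice condition that fails in the example above. Tail estimates of this type go back to [7]; see [10] for Markov environments.

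The proof below needs no fluid model, passage-time theorem or renewal theory. Apart from textbook facts about martingales and nonnegative matrices, it uses only a standard inequality for stopped sums. The main shortcut is in Theorem 2.2(ii). If $\mathbf E\tau^s$ were finite, dominated convergence would send the $s$th moment of the queue length to zero, whereas a drift estimate keeps it away from zero. This argument does not distinguish $\eta(s)=1$ from $\eta(s)>1$.

Several ingredients are borrowed. Observation once per visit is the branching-process viewpoint of [12–14]. Lemma 3.1 follows [8], which takes its additive martingale from [4]. The bound on the length of a service period is a standard first-passage argument [5], and the inequality for stopped sums also appears in [14]. Lemma 4.3 is a geometric drift argument in the style of [11]; related moment bounds for independent environments are in [3, 13]. The martingale used for Theorem 2.1(ii) is the classical one of [2].

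**3. The multiplicative model.** Let $Y_r$ be the value of $Y$ in epoch $r$, and put $\Pi_0=1$ and $\Pi_r=Y_1\cdots Y_r$. Let $\mathcal F_r$ be the history up to the end of epoch $r$; it includes $I_{r+1}$. We need only the following facts about the parameters.

LEMMA 3.1. (i) *If $\ell<0$, then $\eta(s)<1$ for all sufficiently small $s>0$.*

(ii) *Almost surely, $r^{-1}\log\Pi_r\to\ell$. If $\ell=0$, then $\liminf_r\Pi_r<\infty$ a.s.*

PROOF. (i) Let $u(s)$ be the left Perron–Frobenius eigenvector of $M(s)$, normalized to be a probability vector. Then
$$\eta(s)-1=u(s)\,(M(s)-P)\mathbf 1 .$$
As $s\downarrow0$, we have $M(s)\to P$ and $s^{-1}(M(s)-P)\mathbf 1\to L=(L_i)$, since $\log Y$ is bounded. In particular $\eta(s)\to1$, so every limit point of $u(s)$ is stationary for $P$. Hence $u(s)\to\pi$ and $(\eta(s)-1)/s\to\ell$.

(ii) Since $P$ is irreducible and $\pi(L-\ell\mathbf 1)=0$, there is a vector $a$ with $a-Pa=L-\ell\mathbf 1$. Then $\log\Pi_r+a(I_{r+1})-r\ell$ is an $(\mathcal F_r)$-martingale with bounded increments. Almost surely, such a martingale is $o(r)$ and does not tend to $+\infty$. $\square$

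**4. Epoch estimates and Lyapunov functions.** Let $N_r$ be the number of steps in epoch $r$, and let $X_r$ be the queue length at $I_{r+1}$ when that epoch ends. Once some $X_r$ is zero, set all later $X$'s and $N$'s equal to zero. The system can become empty only at the end of an epoch, and each of the $X_r$ waiting jobs requires a step in the next epoch. Therefore
$$\tau=\sum_{r\ge0}N_r,\qquad X_r\le\tau\quad\text{for all }r. \tag{1}$$

We write $\mathbf P_\omega$ for probability given $\omega$, and $\mathbf P_r,\mathbf E_r$ for probability and expectation given both $\omega$ and $\mathcal F_{r-1}$. The constant $C$ may change from line to line. It depends only on the model and the exponent under consideration, never on $r$, $\omega$ or the queue lengths.

4.1. *A single epoch.* We use the following form of Burkholder's inequality ([5], Theorem 1.5.1). Let $Z_1,Z_2,\dots$ be identically distributed with mean zero and adapted to a filtration $(\mathcal G_k)$, with $Z_k$ independent of $\mathcal G_{k-1}$. For $p\ge2$ and any a.s. finite stopping time $\sigma$,
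$$\mathbf E|Z_1+\dots+Z_\sigma|^p\le c_p\,\mathbf E|Z_1|^p\,\mathbf E\sigma^{p/2},$$
where $c_p$ depends only on $p$. Consequently,
$$\|Z_1+\dots+Z_\sigma\|_p\le c_p^{1/p}\,\|Z_1\|_p\,\|\sigma\|_p^{1/2}. \tag{2}$$

LEMMA 4.1. *Let $q\ge1$ be admissible. For $r\ge1$, writing $x=X_{r-1}$, we have:*

(a) $\mathbf E_rN_r^q\le Cx^q$;

(b) $\mathbf E_r|X_r-xY_r|^q\le Cx^{q/2}$;

(c) $\mathbf E_rX_r\ge xY_r$, *with equality if the switching times vanish;*

(d) $\mathbf P_r(X_r=0)\ge e^{-Cx}$.

*Moreover, $N_0$ and $X_0$ have finite $q$th moments, and $\mathbf P_\omega(X_0\ge K)>0$ for every $K$.*

PROOF. Statements (a)–(d) are trivial for $x=0$, so let $x\ge1$. Fix the parameters and put $p=\max(q,2)$. Let $(A_0,B_0)$ count the arrivals at the two open stations during the switch, and let $(A_k,B_k)$, $k\ge1$, count them during the $k$th service. These pairs are independent. For $k\ge1$ they are identically distributed with mean $(\lambda_1/\mu,\lambda_2/\mu)$. A Poisson variable of mean $t$ has $L^m$ norm at most $C_m(1+t)$ for every $m\geq1$, so the moment assumptions give
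$$\|A_0\|_q+\|B_0\|_q+\|A_1\|_p+\|B_1\|_p\le C.$$

First consider a service period starting from queue lengths $(x_1,x_2)$ with $x_1\ge1$. Its number of steps is
$$\sigma=\min\Big\{n:\ x_1+\sum_{k=1}^n(A_k-1)=0\Big\}.$$
The server's queue is nonnegative at step $\sigma\wedge n$, which means that
$$\Big(1-\frac{\lambda_1}{\mu}\Big)(\sigma\wedge n)\le x_1+\sum_{k=1}^{\sigma\wedge n}\Big(A_k-\frac{\lambda_1}{\mu}\Big).$$
By (2), the finite number $z=\|\sigma\wedge n\|_p$ satisfies $(m_0/M_0)z\le x_1+C\sqrt z$. Thus $z\le Cx_1$, and letting $n\to\infty$ gives $\|\sigma\|_p\le Cx_1$.

Since $\sum_{k=1}^{\sigma}(A_k-1)=-x_1$, the final length of the second queue is
$$x_2+\sum_{k=1}^{\sigma}B_k=x_2+x_1Y+\Delta,\qquad \Delta=\sum_{k=1}^{\sigma}\big(B_k+Y(A_k-1)\big).$$
The summands of $\Delta$ have mean zero, by the definition of $Y$. Wald's identity and (2) now give
$$\|\sigma\|_p\le Cx_1,\qquad \mathbf E\Delta=0,\qquad \|\Delta\|_p\le C\sqrt{x_1}. \tag{3}$$

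In a whole epoch, $(x_1,x_2)=(x+A_0,B_0)$, so
$$N_r=1+\sigma,\qquad X_r-xY_r=B_0+A_0Y_r+\Delta .$$
Apply (3) conditionally on $(A_0,B_0)$, and use $q\le p$ and $\|x+A_0\|_q\le Cx$. This proves (a), (b) and (c).

For (d), let $S$ be the total duration of the switch and the first $x$ services. If no job arrives during that time, then $X_r=0$. By Jensen's inequality, the probability of no arrival is
$$\mathbf Ee^{-(\lambda_1+\lambda_2)S}\ge e^{-(\lambda_1+\lambda_2)\mathbf ES}\ge e^{-Cx}.$$

Finally, epoch $0$ is either a whole epoch or a service period from a given state, so the same moment bounds apply to it. Also $X_0\ge B_1$, and $B_1$ is unbounded because $\lambda_2>0$ and the service time has positive mean. $\square$

4.2. *The Lyapunov function.* For $s>0$, let $v$ be the positive right eigenvector of $M(s)$ whose smallest entry is $1$, and put
$$V_r=v(I_{r+1})X_r^s .$$
Then $X_r^s\le V_r\le CX_r^s$.

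LEMMA 4.2. *Put $s'=s/2$ for $s\le1$ and $s'=s-1/2$ for $s>1$. If $s$ is admissible, then*
$$\big|\mathbf E(V_r\mid\mathcal F_{r-1})-\eta(s)V_{r-1}\big|\le CX_{r-1}^{s'}. \tag{4}$$
*For every $s\ge1$, admissible or not,*
$$\mathbf E(V_r\mid\mathcal F_{r-1})\ge\eta(s)V_{r-1}. \tag{5}$$

PROOF. Write $x=X_{r-1}$; we may assume $x\ge1$. The eigenvector equation says that
$$\mathbf E\big(v(I_{r+1})(xY_r)^s\mid\mathcal F_{r-1}\big)=\eta(s)V_{r-1}.$$
Since $v(I_{r+1})$ is bounded and determined by $\omega$, it suffices to compare $\mathbf E_rX_r^s$ with $(xY_r)^s$.

For $s\le1$, the inequality $|y^s-z^s|\le|y-z|^s$, Jensen's inequality and Lemma 4.1(b) with $q=1$ bound their difference by $Cx^{s/2}$. For admissible $s>1$, Lemma 4.1(b) and the triangle inequality give
$$\big|(\mathbf E_rX_r^s)^{1/s}-xY_r\big|\le C\sqrt x.$$
Both terms on the left are at most $Cx$, so their $s$th powers differ by at most $Cx^{s-1/2}$. This proves (4).

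For any $s\ge1$, Jensen's inequality and Lemma 4.1(c) give $\mathbf E_rX_r^s\ge(xY_r)^s$, which proves (5). $\square$

LEMMA 4.3. *If $s$ is admissible and $\eta(s)<1$, there is $\gamma\in(0,1)$ such that*
$$\mathbf E(X_r^s\mid\mathcal F_0)\le C\gamma^rX_0^s\qquad\text{for all }r\ge0.$$

PROOF. Put $\varepsilon=(1-\eta(s))/2$. Since $0<s'<s$, (4) provides positive constants $b$ and $K$ with
$$\mathbf E(V_r\mid\mathcal F_{r-1})\le V_{r-1}-\varepsilon X_{r-1}^s+b\,\mathbf 1\{1\le X_{r-1}\le K\}.$$
By Lemma 4.1(d), there is $\delta>0$ with
$$\mathbf P(X_r>0\mid\mathcal F_{r-1})\le\mathbf 1\{X_{r-1}>0\}-\delta\,\mathbf 1\{1\le X_{r-1}\le K\}.$$
Set $U_r=V_r+(b/\delta)\mathbf 1\{X_r>0\}$. As $X_r$ is an integer, $X_r^s\le U_r\le C_1X_r^s$ for some constant $C_1\ge1$. Adding $b/\delta$ times the second inequality to the first gives
$$\mathbf E(U_r\mid\mathcal F_{r-1})\le U_{r-1}-\varepsilon X_{r-1}^s\le(1-\varepsilon/C_1)U_{r-1}.$$
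Iteration completes the proof. $\square$

**5. Proofs for the polling system.** Every $N_r$ is a.s. finite by Lemma 4.1. Hence, by (1), $\tau$ is finite exactly when some $X_r$ is zero, up to a null event.

5.1. *Proof of Theorem* 2.1. (i) By Lemma 3.1(i), there is $s\le1$ with $\eta(s)<1$. Lemma 4.3 gives $\mathbf P(X_r>0)\le\mathbf EX_r^s\to0$.

(ii) Given $\omega$, the sequence $X_r/\Pi_r$ is a nonnegative martingale by Lemma 4.1(c), so it is a.s. bounded. Lemma 3.1(ii) then implies $\liminf_rX_r<\infty$ a.s. By Lemma 4.1(d), $\sum_r\mathbf P_r(X_r=0)=\infty$ a.s. Lévy's conditional Borel–Cantelli lemma shows that some $X_r$ is zero.

(iii) Fix $\beta\in(e^{-\ell},1)$, and call epoch $r\ge1$ *bad* if $X_r<\beta Y_rX_{r-1}$. Since $Y_r>1/M_0$, Markov's inequality and Lemma 4.1(b) with $q=1$ give
$$\mathbf P_r(\text{epoch $r$ is bad})\le CX_{r-1}^{-1/2}\qquad\text{on }\{X_{r-1}\ge1\}.$$
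If none of the epochs $1,\dots,r$ is bad, then $X_r\ge X_0\beta^r\Pi_r$. Summing over the first bad epoch, we obtain on $\{X_0\ge1\}$
$$\mathbf P_\omega(\text{some epoch is bad}\mid\mathcal F_0)\le CX_0^{-1/2}\sum_{r\ge0}(\beta^r\Pi_r)^{-1/2}.$$
By Lemma 3.1(ii), the series converges for almost every $\omega$. For such $\omega$, the right-hand side is less than $1/2$ when $X_0$ is large enough, an event of positive $\mathbf P_\omega$-probability by Lemma 4.1. If $X_0\ge1$ and no epoch is bad, then no $X_r$ is zero. Thus $\mathbf P_\omega(\tau=\infty)>0$ for almost every $\omega$. $\square$

5.2. *Proof of Theorem* 2.2(i), *existence of moments.* Lemma 4.1(a) with $q=\max(s,1)$ and Jensen's inequality give $\mathbf E_rN_r^s\le CX_{r-1}^s$. By Lemma 4.3,
$$\mathbf EN_r^s\le C\gamma^{r-1}\,\mathbf EX_0^s,\qquad r\ge1,$$
and both $\mathbf EN_0^s$ and $\mathbf EX_0^s$ are finite. Now use (1). For $s\le1$ we have $\mathbf E\tau^s\le\sum_r\mathbf EN_r^s<\infty$, and for $s>1$ we have $\|\tau\|_s\le\sum_r\|N_r\|_s<\infty$. $\square$

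5.3. *Proof of Theorem* 2.2(ii), *nonexistence of moments.* Suppose that $\eta(s)\ge1$ and $\mathbf E\tau^s<\infty$. By Lemma 3.1(i), there is a largest integer $k\ge0$ with $\eta(2^{-k}s)\ge1$. Replacing $s$ by $2^{-k}s$, we may assume that
$$\eta(s)\ge1>\eta(s/2).$$

We claim that, for all $r$,
$$\mathbf E(V_r\mid\mathcal F_0)\ge X_0^s-CX_0^{s/2}. \tag{6}$$
If $s\ge1$, this follows by iterating (5). If $s<1$, both $s$ and $s/2$ are admissible, and (4) gives
$$\mathbf E(V_r\mid\mathcal F_{r-1})\ge V_{r-1}-CX_{r-1}^{s/2}.$$
Iterating, and applying Lemma 4.3 with exponent $s/2$, we get
$$\mathbf E(V_r\mid\mathcal F_0)\ge V_0-C\sum_{n\ge0}\mathbf E(X_n^{s/2}\mid\mathcal F_0)\ge X_0^s-CX_0^{s/2}.$$
This proves (6).

Choose $K$ so that the right-hand side of (6) is at least $1$ whenever $X_0\ge K$. Since $V_r\ge0$, we obtain from (6) and Lemma 4.1 that
$$\mathbf EV_r\ge\mathbf P(X_0\ge K)>0\qquad\text{for all }r.$$
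On the other hand, $V_r\le C\tau^s$ by (1), and $V_r=0$ for all large $r$ because $\tau<\infty$ a.s. Dominated convergence gives $\mathbf EV_r\to0$, a contradiction. $\square$
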